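\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\veps}{\varepsilon}
\newcommand{\hM}{\widehat M}
\newcommand{\hg}{\widehat g}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calW}{\mathcal{W}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[The Yamabe problem for the curl operator]{Existence of minimizers in the Yamabe problem for the curl operator}
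\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a closed oriented Riemannian manifold of dimension $n\equiv3\pmod 4$, the best constant in the curl--Sobolev inequality is a conformal invariant which never exceeds that of the round sphere. Wang and Zhang asked whether it is strictly smaller unless the manifold is conformally round. We prove this for every metric on a three--manifold which has no map of nonzero degree to the torus and, if $n\ge7$, for every metric which is not locally conformally flat. In particular, the question is settled for all simply connected manifolds. Below the threshold set by the sphere, all minimizing sequences are precompact and minimizers exist. The three--dimensional result rests on a positive mass theorem for divergence free vector fields, which needs no assumption on the curvature.
\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\tableofcontents}

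\section{Introduction}

\subsection{The variational problem}
Let $(M,g)$ be a smooth, closed, connected, and oriented Riemannian manifold of dimension $n=2k+1$ with $k$ odd. We look for minimizers of
\begin{equation}\label{eq:min}
 Y(M):=\inf\Big\{\frac{E(\alpha)^{2/p}}{H(\alpha)}:\ H(\alpha)>0\Big\},
\end{equation}
where $\alpha$ runs over the real $k$--forms of class $W^{1,p}$, and the energy and the helicity are
\begin{equation}\label{eq:EH}
 E(\alpha):=\int_M|d\alpha|^p\,dV,\qquad H(\alpha):=\int_M\alpha\wedge d\alpha .
\end{equation}
Throughout the paper, $p$ and its dual exponent $q$ are
\[
 p=\frac{n}{k+1}=\frac{2n}{n+1},\qquad q=\frac nk=\frac{2n}{n-1}.
\]
With $\curl=*d$, the number $Y(M)$ is the best constant in the inequality
\[
 Y(M)\int_M\la\curl\alpha,\alpha\ra\,dV\le\|\curl\alpha\|_p^2 .
\]
The helicity does not involve the metric and the energy is conformally invariant. So $Y(M)$ depends only on the conformal class and on the orientation.

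On the sphere, this problem goes back to Rivi\`ere \cite{Riviere}. It was solved recently by Wang and Zhang \cite[Theorem 1.1]{WZ}, who proved that
\begin{equation}\label{eq:WZ}
 Y(\Sph^n)=Y_0:=(k+1)\,|\Sph^n|^{1/n}
\end{equation}
and that the Killing forms described in Appendix \ref{sec:Killing} are minimizers. At the end of their introduction they formulate \eqref{eq:min} as an analogue of the Yamabe problem. They note that always $Y(M)\le Y_0$ and that a blow--up analysis gives a minimizer if $Y(M)<Y_0$. Then they ask:
\begin{center}
\emph{Is $Y(M)<Y_0$ whenever $M$ is not conformally equivalent to the round sphere?}
\end{center}
For the classical Yamabe problem, the corresponding inequality is due to Aubin \cite{Aubin} for metrics in dimension $n\ge6$ which are not locally conformally flat. The other cases, among them dimension three, were settled by Schoen \cite{Schoen} by means of the positive mass theorem; see \cite{LeeParker}. We give a counterpart of Aubin's theorem and of the three--dimensional case of Schoen's theorem.

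In dimension three we need one topological assumption:
\begin{itemize}
\item[\textbf{(T)}] $\int_M\eta_1\wedge\eta_2\wedge\eta_3=0$ for all smooth closed one--forms $\eta_1,\eta_2,\eta_3$ on $M$.
\end{itemize}

\begin{remarks}
\begin{enumerate}
\item The integral classes span $H^1(M;\R)$ and are represented by maps to the circle. Hence (T) holds if and only if $M$ has no map of nonzero degree to the three--torus.
\item Assumption (T) holds if the first Betti number is at most two, so it holds on $\Sph^3$ and on all rational homology spheres. It is preserved under connected sums. By \cite{GL}, it also holds on every oriented three--manifold which admits some metric of positive scalar curvature.
\end{enumerate}
\end{remarks}

Adding a closed form to $\alpha$ changes neither $E$ nor $H$. By a \emph{minimizing sequence} we therefore always mean a sequence of coexact forms $\alpha_j$ with $E(\alpha_j)=1$ and $H(\alpha_j)\to1/Y(M)$. The main result of this paper is

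\begin{theorem}[Existence in dimension three]\label{thm:three}
Let $n=3$, assume \textup{(T)}, and assume that $(M,g)$ is not conformally diffeomorphic to the round sphere. Then
\begin{enumerate}
\item $Y(M)<Y_0$.
\item Every minimizing sequence for \eqref{eq:min} is precompact in $W^{1,p}$. In particular, a minimizer exists, and it yields a weak solution of the nonlinear Beltrami equation \eqref{eq:Beltrami}.
\end{enumerate}
\end{theorem}

In higher dimensions, the topological assumption is replaced by a local one.

\begin{theorem}[Existence in higher dimensions]\label{thm:higher}
Let $n\ge7$ and assume that $g$ is not locally conformally flat. Then both conclusions of Theorem \ref{thm:three} hold.
\end{theorem}

A closed, simply connected, and locally conformally flat manifold is conformally round by Kuiper's theorem \cite{Kuiper}. Together with \eqref{eq:WZ}, the two theorems thus give

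\begin{corollary}\label{cor:simply}
Let $M$ be simply connected, of any dimension $n\equiv3\pmod4$. Then \eqref{eq:min} has a minimizer for every metric, and $Y(M)=Y_0$ if and only if $(M,g)$ is conformally diffeomorphic to the round sphere.
\end{corollary}

\begin{remarks}
\begin{enumerate}
\item We do not answer the question of Wang and Zhang in full generality. It remains open for three--manifolds which violate (T) and for locally conformally flat manifolds of dimension $n\ge7$. We do not know whether (T) can be dropped. On $\R^3/\Z^3$, a first eigenform of constant length only gives $Y\le2\pi$, whereas $Y_0=2(2\pi^2)^{1/3}<2\pi$.
\item For special metrics, $Y(M)<Y_0$ can be read off from the spectrum, as on the round projective space $\R P^3$. We know of no earlier result which covers all conformal classes on a given manifold.
\item The result \eqref{eq:WZ} of \cite{WZ} enters the proofs of the two theorems only through Lemma \ref{lem:local}, which is needed for compactness. The inequality $Y(M)<(k+1)|\Sph^n|^{1/n}$ does not depend on it.
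\end{enumerate}
\end{remarks}

The plan of the proof comes from the work of Choi, Hundertmark, and Lee \cite{CHL} on dispersion management solitons, which builds on \cite{HL}. There one cuts an almost minimizer in a region of small mass, found by the pigeonhole principle, and controls the interaction of the pieces by bilinear estimates. Strict subadditivity, which comes from superquadratic scaling, then gives a ``fat--tail'' bound. This bound makes minimizing sequences tight and reduces compactness to one strict inequality. In Sections \ref{sec:estimates} and \ref{sec:existence} we run this argument with dyadic scales in place of positions. The superquadratic scaling is now the inequality $2/p>1$.

The main work is to verify the strict inequality. Our test forms, introduced in Section \ref{sec:test}, are pullbacks of Killing forms under maps of degree one which concentrate at a scale $\lambda$. For $n\ge7$, the Weyl tensor lowers their energy at order $\lambda^2$; see Section \ref{sec:higher}. For $n=3$, the decisive term has order $\lambda^3$ and depends on all of $M$. We add up the energies of three orthonormal Killing forms. This cancels the terms which are linear in the curvature, and what is left is a renormalized energy of three divergence free fields. In Section \ref{sec:three} we show, by convex duality and Hadamard's inequality, that it can be made negative.

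\subsection{The connection with curl eigenvalues and Beltrami fields}
For $n=3$, the field $\curl\alpha$ may be viewed as a magnetic field, and $H(\alpha)$ measures the linking of its field lines. Lower bounds for its conformally invariant $L^{3/2}$ energy were studied by Freedman and He \cite{FH}. Problem \eqref{eq:min} asks for the field of least energy with given helicity. In every dimension, a minimizer gives a $k$--form $A\in L^q$ which solves the nonlinear Beltrami equation
\begin{equation}\label{eq:Beltrami}
 \curl A=Y(M)\,|A|^{\frac2{n-1}}A,\qquad\|A\|_q=1,
\end{equation}
in the sense of distributions.

The invariant also has a spectral meaning. Let $\lambda_1^+(g)$ be the smallest positive eigenvalue of $\curl$ on $k$--forms. Conformal lower bounds for such eigenvalues are due to Jammes \cite{Jammes}, and the optimal metrics in dimension three were studied by Enciso, Gerner, and Peralta-Salas \cite{EGP}. The following identity is known, see \cite{EGP,WZ}. We include its short proof.

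\begin{lemma}\label{lem:eigenvalue}
One has $Y(M)=\inf\lambda_1^+(\tilde g)\Vol(\tilde g)^{1/n}$, where the infimum is over all smooth metrics $\tilde g$ conformal to $g$.
\end{lemma}

\begin{proof}
Let $\tilde g=w^2g$. Expanding in eigenforms shows that $\lambda_1^+(\tilde g)$ is the infimum of $H(\alpha)^{-1}\int|d\alpha|^2w^{-1}dV$ over smooth $\alpha$ with $H(\alpha)>0$. By H\"older's inequality,
\[
 E(\alpha)^{2/p}\le\Big(\int|d\alpha|^2w^{-1}dV\Big)\Big(\int w^n\,dV\Big)^{1/n}.
\]
This becomes an equality in the limit $\veps\to0$ for $w=(|d\alpha|^2+\veps)^{1/(n+1)}$.
\end{proof}

So Theorem \ref{thm:three} implies that every conformal class on $\Sph^3$ which is not conformally round contains a smooth metric whose normalized first curl eigenvalue is strictly below that of the round sphere.

\section{Estimates for the helicity}\label{sec:estimates}

\subsection{Bilinear estimates}
We write $a\lesssim b$ if $a\le Cb$. In this section and in Section \ref{sec:existence}, the constants depend only on $(M,g)$. We use the following facts from $L^p$ Hodge theory \cite{Scott,ISS}. Since $1/q=1/p-1/n$, the inequalities of Sobolev and Gaffney give
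\begin{equation}\label{eq:Gaffney}
 \|\alpha\|_q\lesssim\|\alpha\|_{W^{1,p}}\lesssim\|d\alpha\|_p+\|d^*\alpha\|_p+\|\alpha\|_p .
\end{equation}
Every form in $W^{1,p}$ is the sum of a closed and a coexact form in $W^{1,p}$, and
\begin{equation}\label{eq:Coulomb}
 \|\alpha\|_{W^{1,p}}\lesssim\|d\alpha\|_p\qquad\text{if $\alpha$ is coexact.}
\end{equation}

\begin{lemma}[Boundedness]\label{lem:bilinear}
The bilinear form $H(\alpha,\beta):=\int_M\alpha\wedge d\beta$ is symmetric, it vanishes if $\alpha$ and $\beta$ have disjoint supports, and
\[
 |H(\alpha,\beta)|\lesssim\|d\alpha\|_p\|d\beta\|_p .
\]
In particular, $Y(M)>0$.
\end{lemma}

\begin{proof}
As $k$ is odd, $d(\alpha\wedge\beta)=\beta\wedge d\alpha-\alpha\wedge d\beta$, which gives the symmetry. So we may replace $\alpha$ by its coexact part. The bound then follows from H\"older's inequality, \eqref{eq:Gaffney}, and \eqref{eq:Coulomb}.
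\end{proof}

\begin{lemma}[Small balls]\label{lem:local}
There is $R_0>0$ such that every $\alpha\in W^{1,p}$ with support in a geodesic ball of radius $R\le R_0$ obeys
\[
 H(\alpha)\le(1+CR)\,Y_0^{-1}\|d\alpha\|_p^2 .
\]
\end{lemma}

\begin{proof}
In positively oriented normal coordinates, $\alpha$ becomes a compactly supported form on $\R^n$. It has the same helicity, and its energy changes by a factor $1+O(R)$. Stereographic projection preserves both quantities, so \eqref{eq:WZ} applies.
\end{proof}

\subsection{Splitting the helicity}
For a measurable set $U\subset M$ we write $E(\alpha;U):=\int_U|d\alpha|^p\,dV$.

\begin{proposition}[Splitting]\label{prop:split}
Let $\alpha$ be coexact with $E(\alpha)=1$, let $z\in M$, and let $0<4r\le R\le R_0$. Put $\tau:=(\log(R/r))^{-1/q}$. Then there are $\alpha_1,\alpha_2\in W^{1,p}$, with $\alpha_1$ supported in $B_R(z)$, and a number $m$ with $E(\alpha;B_r(z))\le m\le1$, such that
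\begin{gather}
 \|d\alpha_1\|_p\le m^{1/p}+C\tau,\qquad\|d\alpha_2\|_p\le(1-m)^{1/p}+C\tau,\label{eq:split1}\\
 |H(\alpha)-H(\alpha_1)-H(\alpha_2)|\lesssim\tau .\label{eq:split2}
\end{gather}
\end{proposition}

\begin{proof}
All balls are centered at $z$. By \eqref{eq:Gaffney} and \eqref{eq:Coulomb} we have $\int(|d\alpha|^p+|\alpha|^q)\lesssim1$. The set $B_R\setminus B_r$ contains $\lfloor\log_2(R/r)\rfloor$ disjoint annuli of the form $U=B_{2s}\setminus B_s$. On one of them,
\[
 \int_U\big(|d\alpha|^p+|\alpha|^q\big)\,dV\lesssim\tau^q .
\]
Choose smooth $\chi_1,\chi_2$ with values in $[0,1]$ and $|d\chi_i|\lesssim1/s$, such that $\chi_1=1$ on $B_s$, $\chi_1=0$ outside $B_{4s/3}$, $\chi_2=0$ on $B_{5s/3}$, and $\chi_2=1$ outside $B_{2s}$. Put $\chi_0:=1-\chi_1-\chi_2$, $\alpha_i:=\chi_i\alpha$, and $m:=E(\alpha;B_{3s/2})$. For $i=0,1,2$,
\[
 \|d\chi_i\wedge\alpha\|_p\le\|d\chi_i\|_n\|\alpha\|_{L^q(U)}\lesssim\tau .
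\]
This gives \eqref{eq:split1}. Since $\chi_0$ vanishes outside $U$, it also gives $\|d\alpha_0\|_p\lesssim\tau^{q/p}+\tau\lesssim\tau$. The supports of $\alpha_1$ and $\alpha_2$ are disjoint, so \eqref{eq:split2} follows from Lemma \ref{lem:bilinear}.
\end{proof}

\section{Concentrating test forms}\label{sec:test}

Fix $o\in M$ and \emph{negatively} oriented normal coordinates $x$ at $o$, defined for $|x|<2r_0$. Let $\hM:=M\setminus\{o\}$. Using a cut--off function, choose a smooth map
\begin{equation}\label{eq:phi}
 \phi=(\phi_1,\dots,\phi_n):\hM\to\R^n\qquad\text{with}\quad\phi(x)=\frac{x}{|x|^2}\quad\text{for }0<|x|\le r_0 .
\end{equation}
The inversion reverses orientation, so $\phi$ preserves orientation near $o$. Let
\[
 \Psi:\R^n\to\Sph^n,\qquad\Psi(y):=\frac{\big(y,\pm(1-|y|^2/4)\big)}{1+|y|^2/4},
\]
be the inverse stereographic projection, with the sign chosen so that $\Psi$ preserves orientation. Its differential at $0$ is an isometry. For $0<\lambda\le1$ we set
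\[
 \Phi_\lambda:=\Psi(\lambda\phi).
\]
For $0<|x|\le r_0$ this reads
\begin{equation}\label{eq:Phi}
 \Phi_\lambda(x)=\Big(\rho_\lambda x,\ \pm\frac{|x|^2-\lambda^2/4}{|x|^2+\lambda^2/4}\Big),\qquad\rho_\lambda:=\frac{\lambda}{|x|^2+\lambda^2/4}.
\end{equation}
So $\Phi_\lambda$ extends to a smooth map $M\to\Sph^n$. It has degree one, since $o$ is the only preimage of $\Phi_\lambda(o)$. On $\{|x|\le r_0\}$, it is conformal for the Euclidean metric of the chart, with factor $\rho_\lambda$, and $\int_{\R^n}\rho_\lambda^n\,dx=|\Sph^n|$. On the rest of $M$ we have $|d\Phi_\lambda|\lesssim\lambda$.

Let $\sigma$ be a Killing form on $\Sph^n$, normalized as in Lemma \ref{lem:Killing}. Then $\omega:=d\sigma$ has constant length one and $H(\sigma)=|\Sph^n|/(k+1)$.

\begin{lemma}\label{lem:test}
One has
\begin{equation}\label{eq:Htest}
 H(\Phi_\lambda^*\sigma)=\frac{|\Sph^n|}{k+1}=\frac{|\Sph^n|^{2/p}}{Y_0}\qquad\text{and}\qquad\lim_{\lambda\to0}E(\Phi_\lambda^*\sigma)=|\Sph^n| .
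\end{equation}
In particular, $Y(M)\le Y_0$.
\end{lemma}

\begin{proof}
The first identity holds because $\Phi_\lambda$ has degree one. Moreover,
\[
 E(\Phi_\lambda^*\sigma)=\int_{|x|\le r_0}\big(1+O(|x|^2)\big)\rho_\lambda^n\,dx+O(\lambda^n),
\]
which tends to $|\Sph^n|$.
\end{proof}

\section{The existence proof}\label{sec:existence}

This section shows that $Y_0$ is exactly the threshold for compactness. As mentioned above, the existence of a minimizer below the threshold was pointed out in \cite{WZ}.

\begin{theorem}\label{thm:existence}
Every minimizing sequence for \eqref{eq:min} is precompact in $W^{1,p}$ if and only if $Y(M)<Y_0$. In this case there is a minimizer $\alpha$ with $E(\alpha)=1$, and $A:=|d\alpha|^{p-2}*d\alpha$ solves \eqref{eq:Beltrami}.
\end{theorem}

The key is the next bound, which is modeled on the fat--tail bounds of \cite[Section 4]{CHL}.

\begin{proposition}[Fat--tail bound]\label{prop:fat}
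Let $0<\delta<1$ and $0<r\le\min\{R_0^2,1/16\}$. Let $\alpha$ be coexact with $E(\alpha)=1$, and assume that $E(\alpha;B_r(z))\ge\delta$ for some $z\in M$. Then
\[
 H(\alpha)\le\max\Big\{\frac1{Y_0},\ \frac{\delta^{2/p}+(1-\delta)^{2/p}}{Y(M)}\Big\}+C|\log r|^{-1/q}.
\]
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:split} with $R=\sqrt r$. Use Lemma \ref{lem:local} for $\alpha_1$ and the definition of $Y(M)$ for $\alpha_2$. This gives some $m\in[\delta,1]$ with
\[
 H(\alpha)\le\frac{m^{2/p}}{Y_0}+\frac{(1-m)^{2/p}}{Y(M)}+C|\log r|^{-1/q}.
\]
The right hand side is convex in $m$, so it is largest at $m=\delta$ or at $m=1$. Finally, $Y(M)\le Y_0$ by Lemma \ref{lem:test}.
\end{proof}

\begin{proposition}[Tightness]\label{prop:tight}
If $Y(M)<Y_0$, then every minimizing sequence obeys
\begin{equation}\label{eq:tight}
 \lim_{r\to0}\ \limsup_{j\to\infty}\ \sup_{z\in M}E(\alpha_j;B_r(z))=0 .
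\end{equation}
\end{proposition}

\begin{proof}
Fix $0<\delta<1$. Since $2/p>1$ and $Y(M)<Y_0$, the maximum in Proposition \ref{prop:fat} is strictly smaller than $1/Y(M)$. For small $r$, so is the whole right hand side. As $H(\alpha_j)\to1/Y(M)$, we get $\sup_zE(\alpha_j;B_r(z))\le\delta$ for all large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Assume that $Y(M)=Y_0$. By Lemma \ref{lem:test}, the normalized coexact parts of $\Phi_{1/j}^*\sigma$ form a minimizing sequence. Their differentials have norm one in $L^p$ and tend to zero pointwise on $\hM$, so this sequence is not precompact.

Now assume that $Y(M)<Y_0$ and let $(\alpha_j)$ be a minimizing sequence. By \eqref{eq:Coulomb}, a subsequence converges weakly in $W^{1,p}$ to a coexact form $\alpha$ with $E(\alpha)\le1$. By Proposition \ref{prop:tight} and Lemma \ref{lem:strong}, it converges strongly in $L^q$. Hence $H(\alpha)=\lim H(\alpha_j)=1/Y(M)$. The definition of $Y(M)$ forces $E(\alpha)=1$, so $\alpha$ is a minimizer. Since $L^p$ is uniformly convex, $d\alpha_j\to d\alpha$ strongly, and \eqref{eq:Coulomb} gives convergence in $W^{1,p}$.

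For smooth $\beta$, the function $t\mapsto E(\alpha+t\beta)^{2/p}-Y(M)H(\alpha+t\beta)$ has a minimum at $t=0$. Differentiating, we find
\[
 \int_MA\wedge d\beta=Y(M)\int_M\alpha\wedge d\beta ,
\]
that is, $dA=Y(M)\,d\alpha$. Since $*d\alpha=|A|^{q-2}A$ and $|A|^q=|d\alpha|^p$, this is \eqref{eq:Beltrami}.
\end{proof}

\section{The threshold in dimension three}\label{sec:three}

In this section $n=3$, so $p=3/2$ and $q=3$. Sums run over $i=1,2,3$, and $(i,j,l)$ is always a cyclic permutation of $(1,2,3)$. If $g$ is locally conformally flat, we first make a conformal change so that $g$ is flat near $o$.

\subsection{The mass}
With $\phi$ from \eqref{eq:phi}, consider the closed two--forms
\[
 F_i:=d\phi_j\wedge d\phi_l\qquad\text{on }\hM .
\]

\begin{definition}[Mass]\label{def:mass}
For a triple $\beta=(\beta_1,\beta_2,\beta_3)$ of smooth one--forms with compact support in $\hM$, put
\begin{equation}\label{eq:calM}
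 \calM(\beta):=\int_{\hM}\Big(\sum_i|F_i+d\beta_i|^{3/2}\,dV-3\,d\phi_1\wedge d\phi_2\wedge d\phi_3\Big).
\end{equation}
We call $-\inf_\beta\calM(\beta)$ the mass at $o$.
\end{definition}

The two terms in \eqref{eq:calM} are not integrable separately. Their difference is, thanks to the following cancellation.

\begin{lemma}\label{lem:cancel}
Let $L:V\to V'$ be a linear map between oriented Euclidean spaces of dimension three, and let $\omega_1,\omega_2,\omega_3$ be an orthonormal basis of the two--forms on $V'$. If $|L-sQ|\le\veps s$ for some $s>0$, some $0\le\veps\le1/2$, and an orientation preserving isometry $Q$, then
\[
 0\le\sum_i|L^*\omega_i|^{3/2}-3\det L\le C\veps^2s^3
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Hadamard's inequality gives $\prod_i|L^*\omega_i|\ge(\det L)^2$. By the inequality of arithmetic and geometric means, the middle expression is nonnegative for every $L$. After scaling and a choice of bases, we may assume that $sQ$ is the identity of $\R^3$ and that $\omega_i=\pm dy_j\wedge dy_l$. The expression vanishes at the identity and is smooth on the invertible matrices. So it vanishes to second order at the identity.
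\end{proof}

In normal coordinates $g=\delta+O(|x|^2)$. So near $o$, Lemma \ref{lem:cancel} applies to $L=d\phi$ with $s=|x|^{-2}$ and $\veps\lesssim|x|^2$. The integrand in \eqref{eq:calM} is therefore $O(|x|^{-2})$, which is integrable.

\begin{proposition}\label{prop:expansion}
If $\calM(\beta)<0$ for some $\beta$, then $Y(M)<Y_0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:Killing}(iii), there are normalized Killing forms $\sigma_1,\sigma_2,\sigma_3$ whose differentials $\omega_i$ are orthonormal at every point of $\Sph^3$ and satisfy $\Psi^*\omega_i=dy_j\wedge dy_l$ at $y=0$. As $\lambda\to0$,
\begin{equation}\label{eq:limits}
 \lambda^{-2}\Phi_\lambda^*\omega_i\to F_i,\qquad\lambda^{-3}\Phi_\lambda^*dV_{\Sph^3}\to d\phi_1\wedge d\phi_2\wedge d\phi_3,
\end{equation}
uniformly on compact subsets of $\hM$. We test with
\[
 \alpha_i:=\Phi_\lambda^*\sigma_i+\lambda^2\beta_i .
\]
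By \eqref{eq:Htest} and \eqref{eq:limits},
\begin{equation}\label{eq:H3}
 H(\alpha_i)=H(\Phi_\lambda^*\sigma_i)+2\lambda^2\int_M\beta_i\wedge\Phi_\lambda^*\omega_i+\lambda^4H(\beta_i)=\frac{|\Sph^3|^{4/3}}{Y_0}+O(\lambda^4).
\end{equation}
Since $\Phi_\lambda$ has degree one,
\[
 \lambda^{-3}\sum_i\big(E(\alpha_i)-|\Sph^3|\big)=\int_M\Big(\sum_i\big|\lambda^{-2}\Phi_\lambda^*\omega_i+d\beta_i\big|^{3/2}dV-3\lambda^{-3}\Phi_\lambda^*dV_{\Sph^3}\Big).
\]
On a fixed small neighborhood of $o$ the $\beta_i$ vanish. There, Lemma \ref{lem:cancel} applies to $L=d\Phi_\lambda$ with $s=\rho_\lambda\le\lambda|x|^{-2}$ and $\veps\lesssim|x|^2$. It bounds the integrand by $C|x|^{-2}$, uniformly in $\lambda$. By \eqref{eq:limits} and dominated convergence, the integral tends to $\calM(\beta)<0$.

So there is $c>0$ such that, for every small $\lambda$, at least one of the three forms obeys $E(\alpha_i)\le|\Sph^3|-c\lambda^3$. Together with \eqref{eq:H3}, this gives $E(\alpha_i)^{4/3}<Y_0H(\alpha_i)$ for small $\lambda$.
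\end{proof}

\subsection{A positive mass theorem}
It remains to prove

\begin{theorem}[Positive mass]\label{thm:mass}
Assume \textup{(T)}. If $\calM(\beta)\ge0$ for all $\beta$, then $(M,g)$ is conformally diffeomorphic to the round sphere.
\end{theorem}

The proof uses the classical duality between divergence free fields in $L^{3/2}$ and closed one--forms in $L^3$, which also underlies \cite{FH}. As in \cite{Schoen}, it is convenient to send $o$ to infinity. Let $\hg$ be a smooth metric on $\hM$ which is conformal to $g$ and equals $|x|^{-4}g$ near $o$. By conformal invariance, we may compute \eqref{eq:calM} with $\hg$. A punctured neighborhood of $o$ becomes the end $\{|y|>R_1\}$ of $\hM$, with the coordinates $y=\phi(x)$, and there
\begin{equation}\label{eq:AF}
 \hg=\delta+O(|y|^{-2}).
\end{equation}
If $g$ is locally conformally flat, then our choice of $g$ gives $\hg=\delta$ on the end, for $R_1$ large. Until the end of the proof of Theorem \ref{thm:mass}, all norms, gradients, and integrals refer to $\hg$. In particular, $d\phi$ is bounded.

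The next lemma is the only place where (T) is used.

\begin{lemma}[Null Lagrangians]\label{lem:null}
Assume \textup{(T)}, and let $\eta_1,\eta_2,\eta_3\in L^2\cap L^3(\hM)$ be closed one--forms. Then
\[
 \int_{\hM}d\phi_i\wedge\eta_1\wedge\eta_2=0\quad(i=1,2,3)\qquad\text{and}\qquad\int_{\hM}\eta_1\wedge\eta_2\wedge\eta_3=0 .
\]
\end{lemma}

\begin{proof}
Both integrals are continuous on $L^2\cap L^3$. Let $\eta$ be one of the three forms. The end is simply connected, so $\eta=d\psi$ there, with $\psi\in W^{1,3}_{\mathrm{loc}}$. For large $R$, let $c_R$ be the Euclidean mean of $\psi$ over $\{R<|y|<2R\}$. Let $\chi_R$ be a cut--off function which equals $1$ for $|y|\le R$ and $0$ for $|y|\ge2R$, with $|d\chi_R|\lesssim1/R$. Define $\eta^R$ by replacing $\eta$ with $d(\chi_R(\psi-c_R))$ on the end. This form is closed and has compact support. Poincar\'e's inequality on the annulus gives
\[
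 \|\eta-\eta^R\|_s\lesssim\|\eta\|_{L^s(\{|y|>R\})}\to0\qquad\text{for }s=2,3 .
\]
So we may assume that the three forms have compact support in $\hM$.

Then they extend by zero to closed $L^3$ forms on $M$, and we may replace $\phi_i$ by a smooth function on $M$. By the Hodge decomposition \cite{Scott}, a closed one--form in $L^3(M)$ is the sum of a harmonic form and the differential of a $W^{1,3}$ function. Hence it is an $L^3$ limit of smooth closed forms. For smooth closed forms on $M$, the first integral vanishes by Stokes' theorem and the second by (T).
\end{proof}

We also need Liouville's theorem for weakly conformal maps, in the following form. The maps in it are $1$--quasiregular. Their continuity is due to Reshetnyak \cite{Reshetnyak}, and the statement on Riemannian manifolds is proved in \cite{LS}.

\begin{lemma}[\cite{Reshetnyak,LS}]\label{lem:Liouville}
Let $U$ be a connected open subset of a smooth oriented Riemannian three--manifold and let $u\in W^{1,3}_{\mathrm{loc}}(U,\R^3)$. Assume that, almost everywhere, $du$ is a nonnegative multiple of an orientation preserving isometry. Then $u$ is either constant or a smooth conformal local diffeomorphism.
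\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:mass}]
We identify one--forms and two--forms with vector fields by means of $\hg$, and put
\[
 v_i:=\nabla\phi_i,\qquad f_i:=v_j\times v_l,\qquad J:=\det(v_1,v_2,v_3).
\]
These are bounded, $f_i$ corresponds to $F_i$, and $v_i\cdot f_i=J$ for each $i$.

\smallskip
\emph{Step 1: A convex functional on $L^2$.} For a triple $b=(b_1,b_2,b_3)$ of tangent vectors at a point of $\hM$, let
\[
 P(b):=\sum_i\Big(\tfrac23|f_i+b_i|^{3/2}-v_i\cdot b_i\Big)-2J .
\]
This is convex in $b$. We claim that
\begin{equation}\label{eq:Pbound}
 |P(b)|\lesssim\veps^2+|b|^2,\qquad\text{where }\veps:=(1+|\phi|)^{-2}\in L^2(\hM).
\end{equation}
On compact sets this is clear, because $\veps$ is bounded below there. Far out on the end, \eqref{eq:AF} gives $|f_i|\ge1/2$ and $\big||f_i|^{-1/2}f_i-v_i\big|\lesssim\veps$, and Lemma \ref{lem:cancel} gives $|P(0)|\lesssim\veps^2$. Moreover, for $|f|\ge1/2$ and all $w\in\R^3$,
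\[
 0\le\tfrac23|f+w|^{3/2}-\tfrac23|f|^{3/2}-|f|^{-1/2}f\cdot w\lesssim|w|^2 .
\]
These bounds prove \eqref{eq:Pbound}.

Let $\mathcal H$ be the Hilbert space of triples of $L^2$ vector fields on $\hM$. By \eqref{eq:Pbound}, the functional $\calP(b):=\int P(b)$ is convex and bounded on bounded subsets of $\mathcal H$, hence continuous. Let $Z\subset\mathcal H$ be the subspace of the triples $(\curl\beta_i)_i$ with $\beta$ as in Definition \ref{def:mass}. Since $\int v_i\cdot\curl\beta_i=0$, we have $\calP=\frac23\calM(\beta)$ at such a triple. So $\calP\ge0$ on $Z$ by assumption.

\smallskip
\emph{Step 2: Duality.} The open convex set $\{(b,t):t>\calP(b)\}$ does not meet the subspace $Z\times\{0\}$ of $\mathcal H\times\R$. By the Hahn--Banach theorem, it misses a closed hyperplane which contains $Z\times\{0\}$. This hyperplane is a graph over $\mathcal H$, because $\calP$ is finite everywhere. Thus there is $a=(a_1,a_2,a_3)\in\mathcal H$, orthogonal to $Z$, with
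\begin{equation}\label{eq:HB}
 \int\big(a\cdot b-P(b)\big)\le0\qquad\text{for all }b\in\mathcal H .
\end{equation}
Orthogonality to $Z$ means that each $a_i$ is closed as a one--form. The same then holds for
\[
 A_i:=v_i+a_i .
\]
At each point, the integrand in \eqref{eq:HB} is maximal for $b_i=b_i^*:=|A_i|A_i-f_i$. Its maximum is
\begin{equation}\label{eq:D}
 D:=\sum_i\Big(\tfrac13|A_i|^3-A_i\cdot f_i\Big)+2J=\sum_i\Big(\tfrac13|A_i|^3-a_i\cdot f_i\Big)-J .
\end{equation}
In particular, $D+P(0)\ge0$. For $N>0$, let $S_N:=\{|\phi|\le N,\ |a|\le N\}$, which has finite measure. In \eqref{eq:HB} take $b=b^*$ on $S_N$ and $b=0$ elsewhere. This gives
\[
 \int_{S_N}\big(D+P(0)\big)\le\int P(0).
\]
Since $P(0)$ is integrable, monotone convergence shows that
\begin{equation}\label{eq:Dneg}
 D\in L^1(\hM)\qquad\text{and}\qquad\int D\le0 .
\end{equation}
By \eqref{eq:D}, we have $|a|^3\lesssim D$ wherever $|a|$ exceeds a fixed constant. Elsewhere $|a|^3\lesssim|a|^2$. Hence $a\in L^2\cap L^3$.

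\smallskip
\emph{Step 3: The Jacobian.} Expanding the determinant gives
\[
 \det(A_1,A_2,A_3)=J+\sum_ia_i\cdot f_i+\sum_i\det(v_i,a_j,a_l)+\det(a_1,a_2,a_3).
\]
Therefore
\[
 D=\Big[\tfrac13\sum_i|A_i|^3-\det(A_1,A_2,A_3)\Big]+\sum_i\det(v_i,a_j,a_l)+\det(a_1,a_2,a_3).
\]
The terms outside the bracket have integral zero by Lemma \ref{lem:null}. The bracket is nonnegative, since
\begin{equation}\label{eq:Hadamard}
 \det(A_1,A_2,A_3)\le|A_1||A_2||A_3|\le\tfrac13\sum_i|A_i|^3 .
\end{equation}
So \eqref{eq:Dneg} forces equality in \eqref{eq:Hadamard} almost everywhere. That is, $(A_1,A_2,A_3)$ is almost everywhere a nonnegative multiple of a positively oriented orthonormal frame.

\smallskip
\emph{Step 4: Rigidity.} On every small ball we can write $A_i=\nabla u_i$ with $u=(u_1,u_2,u_3)\in W^{1,3}$. By Lemma \ref{lem:Liouville}, on such a ball the frame $(A_i)$ is either identically zero, or smooth and nowhere zero. As $\hM$ is connected, the same alternative holds on all of $\hM$. The frame is not identically zero, because $a_i\in L^2$ and $v_i\notin L^2$. Viewing the $A_i$ as closed one--forms, we see that
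\[
 \tilde g:=\sum_iA_i\otimes A_i
\]
is a smooth flat metric on $\hM$ which is conformal to $g$.

It follows that the Cotton tensor of $g$ vanishes on $\hM$, hence on $M$. So $g$ is locally conformally flat, and $\hg=\delta$ on the end. The end is simply connected, so $u$ is defined on all of it. By the classical Liouville theorem, it is the restriction of a M\"obius transformation. If this did not fix $\infty$, then $du$ would tend to zero at infinity, which contradicts $du-I\in L^2$. So $u$ is affine, and then $du=I$. Thus $\tilde g$ is Euclidean on the end, and in particular complete.

A complete flat three--manifold with a parallel frame is the quotient of $\R^3$ by a discrete group of translations. Here the group is trivial, since the volume of large balls grows cubically. Hence $u$ extends to an isometry from $(\hM,\tilde g)$ onto $\R^3$. After a translation, $u=x/|x|^2$ near $o$. Then $\Psi\circ u$ extends to a conformal diffeomorphism from $M$ onto $\Sph^3$.
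\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
By Theorem \ref{thm:mass}, there is $\beta$ with $\calM(\beta)<0$. Proposition \ref{prop:expansion} gives (i), and then Theorem \ref{thm:existence} gives (ii).
\end{proof}

\section{The threshold in higher dimensions}\label{sec:higher}

Now let $n\ge7$ and assume that $g$ is not locally conformally flat. Choose $o$ so that the Weyl tensor $W$ does not vanish at $o$. After a conformal change, we may assume that the Ricci tensor vanishes at $o$, see \cite{LeeParker}. In normal coordinates, with repeated indices summed from $1$ to $n$,
\begin{equation}\label{eq:normal}
 g_{ij}=\delta_{ij}+h_{ij}+O(|x|^3),\qquad h_{ij}:=-\tfrac13W_{iajb}x_ax_b .
\end{equation}
The matrix $h$ is traceless and $hx=0$. In particular, $dV=(1+O(|x|^3))\,dx$.

Let $\Omega$ be a constant self--dual $(k+1)$--form on $\R^{n+1}$ with $|\Omega|^2=2$, and let $\sigma$ be the corresponding Killing form from Lemma \ref{lem:Killing}. With the standard basis $e_1,\dots,e_{n+1}$, put
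\[
 T(\xi,\eta,\xi',\eta'):=\la\iota_\eta\iota_\xi\Omega,\iota_{\eta'}\iota_{\xi'}\Omega\ra,\qquad
 \calW(\Omega):=W_{iajb}T_{iajb},
\]
where $T_{iajb}=T(e_i,e_a,e_j,e_b)$.

\begin{proposition}\label{prop:Weyl}
There is $c_n>0$ such that, as $\lambda\to0$,
\[
 E(\Phi_\lambda^*\sigma)=|\Sph^n|-c_n\calW(\Omega)\lambda^2+O(\lambda^3).
\]
\end{proposition}

\begin{proof}
The region outside $\{|x|\le r_0\}$ contributes $O(\lambda^n)$. Inside, write $B:=\Phi_\lambda^*\omega$, $\rho:=\rho_\lambda$, and $X:=\Phi_\lambda(x)$. The Euclidean length of $B$ is $|B|=\rho^{k+1}$. By \eqref{eq:normal},
\[
 |B|_g^2=|B|^2-h_{ij}\la\iota_{e_i}B,\iota_{e_j}B\ra+O(|x|^3)|B|^2 .
\]
For a unit vector $\xi\perp x$, formula \eqref{eq:Phi} gives $d\Phi_\lambda\,\xi=\rho\,\xi$. Lemma \ref{lem:Killing}(ii) then shows that $|\iota_\xi B|^2=|B|^2(1-T(\xi,X,\xi,X))$. We diagonalize $h$ on $x^\perp$ and use that it is traceless to obtain
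\begin{equation}\label{eq:density}
 |B|_g^p\,dV=\Big(1+\frac p2\,h_{ij}T(e_i,X,e_j,X)+O(|x|^3)\Big)\rho^n\,dx .
\end{equation}

By \eqref{eq:Phi}, $X=\rho x+t\,e_{n+1}$, where $\rho$ and $t$ depend only on $r=|x|$. We average $h_{ij}T(e_i,X,e_j,X)$ over the sphere $|x|=r$. The term with $t^2$ has mean zero since $W$ is tracefree, and the terms with $\rho t$ are odd in $x$. For the term with $\rho^2$, recall that the mean of $x_ax_bx_cx_d$ is
\[
 \frac{r^4}{n(n+2)}\big(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}\big).
\]
So the average equals
\[
 -\frac{\rho^2r^4}{3n(n+2)}\big(W_{iajb}T_{iajb}+W_{iajb}T_{ibja}\big)=-\frac{\rho^2r^4}{2n(n+2)}\,\calW(\Omega).
\]
In the last step we used $W_{iajb}T_{ibja}=\frac12\calW(\Omega)$. This holds because $T_{ibja}$ is antisymmetric in $i,b$, and $W_{iajb}-W_{baji}=W_{ibja}$ by the first Bianchi identity.

Finally, by scaling, the integrals of $\rho^n$, $|x|^3\rho^n$, and $|x|^4\rho^{n+2}$ over $\{|x|\le r_0\}$ are $|\Sph^n|+O(\lambda^n)$, $O(\lambda^3)$, and $c\lambda^2+O(\lambda^{n+2})$, respectively, where $c>0$ depends only on $n$. Integrating \eqref{eq:density} gives the claim.
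\end{proof}

\begin{lemma}\label{lem:choice}
The normal coordinates and the form $\Omega$ can be chosen so that $\calW(\Omega)>0$.
\end{lemma}

\begin{proof}
Let $K_{ij}:=W_{ijij}$, without summation. This matrix is symmetric, its diagonal vanishes, and its rows sum to zero. Since $W\ne0$, some sectional value of $W$ is nonzero. Since the rows sum to zero, some sectional value is then positive. So we can choose the coordinates, with either orientation, such that $K_{12}>0$.

For $I\subset\{1,\dots,n\}$ put $\kappa(I):=\sum_{i,j\in I}K_{ij}$, and let $I^c$ be the complement of $I$ in $\{1,\dots,n\}$. The vanishing row sums give $\kappa(I)=\kappa(I^c)$. For $|I|=k$, let
\[
 \Omega_I:=dx_I\wedge dx_{n+1}+*(dx_I\wedge dx_{n+1})=dx_I\wedge dx_{n+1}\pm dx_{I^c}.
\]
This form is self--dual and $|\Omega_I|^2=2$. The contractions of its two terms with $e_1,\dots,e_n$ are orthogonal to each other, so
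\[
 \calW(\Omega_I)=2\kappa(I)+2\kappa(I^c)=4\kappa(I^c).
\]
Now average over all $I$ which contain $1$ and $2$. Then $I^c$ runs through the subsets of $\{3,\dots,n\}$ with $k+1$ elements, and the mean of $\kappa(I^c)$ is
\[
 \frac{(k+1)k}{(n-2)(n-3)}\,\kappa(\{3,\dots,n\})=\frac{2(k+1)k}{(n-2)(n-3)}\,K_{12}>0 .
\]
Hence $\calW(\Omega_I)>0$ for some $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
By Proposition \ref{prop:Weyl} and Lemma \ref{lem:choice}, we have $E(\Phi_\lambda^*\sigma)<|\Sph^n|$ for a suitable Killing form and small $\lambda$. With the first identity in \eqref{eq:Htest}, this gives $Y(M)<Y_0$. Theorem \ref{thm:existence} gives the remaining claims.
\end{proof}

\appendix

\section{Tightness and strong convergence in $L^q$}\label{sec:strong}

The following is a simple case of Lions' lemma on concentration in the limit case \cite{Lions}.

\begin{lemma}\label{lem:strong}
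Let $\alpha_j$ be coexact $k$--forms which converge weakly in $W^{1,p}$ to $\alpha$ and obey \eqref{eq:tight}. Then $\alpha_j\to\alpha$ strongly in $L^q$.
\end{lemma}

\begin{proof}
The forms $\gamma_j:=\alpha_j-\alpha$ are coclosed and obey \eqref{eq:tight} as well. They tend to zero in $L^p$ by Rellich's theorem. For small $r>0$, cover $M$ by finitely many balls $B_r(z_\nu)$ such that the overlap of the balls $B_{2r}(z_\nu)$ is bounded independently of $r$. Let $\chi_\nu$ be a cut--off function which equals one on $B_r(z_\nu)$ and is supported in $B_{2r}(z_\nu)$. Applying \eqref{eq:Gaffney} to $\chi_\nu\gamma_j$ and summing over $\nu$, we get
\begin{align*}
 \|\gamma_j\|_q^q&\le C\sum_\nu E(\gamma_j;B_{2r}(z_\nu))^{q/p}+C_r\|\gamma_j\|_p^q\\
 &\le C\,E(\gamma_j)\sup_{z\in M}E(\gamma_j;B_{2r}(z))^{q/p-1}+C_r\|\gamma_j\|_p^q ,
\end{align*}
with $C$ independent of $r$. Since $q>p$, the claim follows by letting first $j\to\infty$ and then $r\to0$.
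\end{proof}

\section{Killing forms}\label{sec:Killing}

We orient $\Sph^n$ as the boundary of the unit ball in $\R^{n+1}=\R^{2(k+1)}$ and write $X$ for the position vector field. For a constant $(k+1)$--form $\Omega$ with $*\Omega=\Omega$, let $\omega$ and $\sigma$ be the pullbacks to $\Sph^n$ of $\Omega$ and of $\frac1{k+1}\iota_X\Omega$. We call $\sigma$ a Killing form, and we call it normalized if $|\Omega|^2=2$. We collect the standard properties used above.

\begin{lemma}[Properties of Killing forms]\label{lem:Killing}
One has $d\sigma=\omega$, and the following hold.
\begin{enumerate}
\item If $|\Omega|^2=2$, then $|\omega|\equiv1$ and $H(\sigma)=|\Sph^n|/(k+1)$.
\item If $|\Omega|^2=2$ and $\xi$ is a unit tangent vector at $X\in\Sph^n$, then $|\iota_\xi\omega|^2=1-|\iota_X\iota_\xi\Omega|^2$.
\item For two self--dual forms one has $\la\omega,\omega'\ra\equiv\frac12\la\Omega,\Omega'\ra$. At any given point, $\omega$ can be prescribed to be any $(k+1)$--form.
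\end{enumerate}
\end{lemma}

\begin{proof}
Cartan's formula gives $d\iota_X\Omega=(k+1)\Omega$, so $d\sigma=\omega$. For a unit vector $\xi\in\R^{n+1}$ we have $|\iota_\xi\Omega|^2+|\xi\wedge\Omega|^2=|\Omega|^2$, and self--duality gives $|\xi\wedge\Omega|=|\iota_\xi\Omega|$. Hence $|\iota_\xi\Omega|^2=\frac12|\Omega|^2$. The pullback of any form $\eta$ to the sphere has squared length $|\eta|^2-|\iota_X\eta|^2$. Taking $\eta=\Omega$ gives $|\omega|^2=\frac12|\Omega|^2$, and taking $\eta=\iota_\xi\Omega$ gives (ii). By Stokes' theorem,
\[
 H(\sigma)=\int_{|X|<1}\Omega\wedge\Omega=\frac{|\Omega|^2\,|\Sph^n|}{n+1},
\]
which completes the proof of (i). The identity in (iii) follows by polarization. It shows that the map from $\Omega$ to the value of $\omega$ at a point is injective. This map is onto, since both spaces have dimension $\frac12\binom{2k+2}{k+1}=\binom{2k+1}{k+1}$.
\end{proof}

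\end{document}
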